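\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\title[Blair's conjecture for complete three-manifolds]{Blair's conjecture for complete contact metric three-manifolds of bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We prove that a complete contact metric three-manifold whose sectional curvature is nonpositive and bounded is flat. This settles Blair's conjecture in dimension three for complete metrics of bounded curvature. No compactness, symmetry or growth condition is assumed, and the curvature may vanish or decay in any way. The proof combines a Hardy inequality for the tensor $h$, weighted soap bubbles, and a study of the base space of the canonical fibration inside the space of geodesics.
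\end{abstract}

\maketitle

\section{Introduction}

A basic question of contact metric geometry is which signs the curvature of an associated metric can have. Positive curvature occurs on the Sasakian spheres. Zero curvature occurs on $\R^3$, with the structure
\begin{equation}\label{model}
g=dx^2+dy^2+dz^2,\qquad \eta=\cos 2z\,dx+\sin 2z\,dy .
\end{equation}
This is the three-dimensional $(\kappa,\mu)$-space with $\kappa=\mu=0$. Its Boeckx invariant \cite{Bo} equals $1$, one of the two borderline values between the families of homogeneous models described by Loiudice and Lotta \cite{LL}. Blair showed that there are no flat contact metric manifolds of higher dimension \cite{Bl76}. He conjectured that \emph{every nonflat contact metric manifold has some positive sectional curvature}; see \cite{Bl,Bl19}.

\smallskip
Several cases of the conjecture are known. Olszak \cite{Ol} excluded constant negative curvature in dimension at least five, and Krouglov \cite{Kr} did so in dimension three. For closed manifolds of strictly negative curvature the conjecture follows from the work of Zeghib on geodesic foliations \cite{Ze}; see also \cite{Ru}. Lotta \cite{Lo} proved that no simply connected homogeneous contact metric manifold has nonpositive curvature. In dimension three, Krouglov \cite{Kr} treated closed manifolds whose contact distribution is not a sum of two line bundles, and Perrone \cite{Pe} extended this result and treated bicontact structures. Etnyre, Komendarczyk and Massot \cite{EKM} showed that a complete associated metric of nonpositive curvature forces the contact structure to be universally tight.

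On the other hand, Krouglov \cite{Kr} found an associated metric which is negatively curved near one point of $\R^3$. The conjecture therefore has to be read as a global statement, and its natural setting is that of complete metrics. There one has neither recurrence of the Reeb flow nor a transitive group. Integral formulas acquire boundary terms, and in negative curvature these are as large as the interior terms.

\smallskip
The aim of this paper is to prove the following result.

\begin{theorem}\label{main}
Let $(M,\varphi,\xi,\eta,g)$ be a connected complete contact metric three-manifold whose sectional curvature is nonpositive and bounded below. Then $g$ is flat, and the universal cover of $M$ is isomorphic to the model \eqref{model}.
\end{theorem}

The theorem does not cover complete metrics whose curvature is unbounded below, nor manifolds of higher dimension.

Let $\pm\lambda$ be the eigenvalues of $h=\frac12\mathcal L_\xi\varphi$ on the contact distribution. Nonpositive curvature forces $\lambda\ge1$, and the proof divides into three cases.

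\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Behaviour of $\lambda$ & Method & Conclusion\\ \hline
$\lambda=1$ at some point & Hardy inequality & $M$ is flat\\ \hline
$\inf\lambda>1$ & endpoints of Reeb orbits & impossible\\ \hline
$\lambda>1$, \ $\inf\lambda=1$ & weighted soap bubbles & impossible\\ \hline
\end{tabular}
\end{center}

\medskip
In Section~\ref{hardy} we find a vector field $Z$ with nonnegative divergence and deduce a Hardy inequality. It says that, where $\lambda$ is close to $1$, the scalar curvature is \emph{positive in a spectral sense}, although it is pointwise nonpositive. In Section~\ref{base} we assume $\inf\lambda>1$ and embed the base of the canonical fibration $M\to M/\xi$ in the space of pairs of points at infinity. The contact condition then produces two Reeb orbits joining the same points in opposite directions, which is impossible. In Section~\ref{bubbles} we treat the remaining case, in which the metric could be nonflat and yet become flat along some sequence of points. The spectral positivity gives closed surfaces which enclose a fixed ball and through which the flux of $Z$ is arbitrarily small.

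Several tools are borrowed. The curvature formulas in an eigenframe of $h$ are standard, see \cite{Kr}. The link between curvature and hyperbolicity of the Reeb flow is studied in \cite{BP,Ho}. Section~\ref{base} is modelled on Zeghib's study of subsystems of geodesic flows \cite{Ze}, on Barbot's theorem that contact Anosov flows are skew $\R$-covered \cite{Ba}, and on Otal's relation between cross ratio and symplectic area \cite{Ot}. The soap bubble method is due to Gromov \cite{Gr}, following Schoen and Yau \cite{SY}; we use the weighted form of Chodosh and Li \cite{CL}.

\section{Preliminaries}\label{prel}

Our conventions are those of \cite{Bl}. A contact metric structure $(\varphi,\xi,\eta,g)$ satisfies
\[
\varphi^2=-\mathrm{id}+\eta\otimes\xi,\qquad \eta=g(\xi,\cdot),\qquad d\eta(X,Y)=g(X,\varphi Y).
\]
We write $\langle\,,\rangle=g$ and $D=\ker\eta$. The tensor $h$ is symmetric and anticommutes with $\varphi$, and
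\[
h\xi=0,\qquad \nabla_X\xi=-\varphi X-\varphi hX,\qquad \nabla_\xi\varphi=0 .
\]
In particular $\xi$ is divergence free and its orbits are unit speed geodesics. We denote its flow by $\Phi_t$.

From now on $\dim M=3$. On $D$ put
\[
S=-\varphi h,\qquad A=\nabla\xi=S-\varphi .
\]
The operator $S$ is symmetric, anticommutes with $\varphi$ and has eigenvalues $\pm\lambda$. Hence $A^2=(\lambda^2-1)\,\mathrm{id}$, and the Riccati equation along $\xi$ reads
\begin{equation}\label{riccati}
-R(X,\xi)\xi=(\lambda^2-1)X+(\nabla_\xi S)X,\qquad X\in D .
\end{equation}
Taking the trace gives $\Ric(\xi,\xi)=2(1-\lambda^2)$. If the sectional curvature $K$ is nonpositive, then $\lambda\ge1$, and so $\lambda$ is smooth. We shall use the nonnegative functions
\[
\sigma=\lambda-1,\qquad m=\lambda^2-1,\qquad k=-K(D).
\]
In this notation $\frac12\Scal=-k-2m$.

It is enough to prove Theorem~\ref{main} for the universal cover. \emph{We therefore assume that $M$ is complete and simply connected, with $-K_0\le K\le0$.} Thus $M$ is diffeomorphic to $\R^3$. We refer to \cite{BGS} for the convexity of distance functions, the sphere at infinity $\partial M$, and Busemann functions. The lower curvature bound enters through the boundedness of the Hessians of distance functions and through the next lemma.

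\begin{lemma}\label{reg}
Every point of $M$ is the centre of a chart of fixed size in which $g$ is uniformly equivalent to the Euclidean metric and $g,\xi$ are uniformly bounded in $C^{1,1/2}$. Consequently $\lambda$ is bounded,
\[
|\sigma(x)-\sigma(y)|\le C\,d(x,y)^{1/2},
\]
and for every $T$ the maps $\Phi_t$, $|t|\le T$, are uniformly bounded in $C^{1,1/2}$ in these charts.
\end{lemma}

\begin{proof}
The curvature is bounded and the injectivity radius is infinite. So there are harmonic charts of fixed size with uniform $W^{2,6}$ bounds on $g$ \cite{An}. Since $\Ric(\xi,\xi)$ is bounded, so are $\lambda$ and $\nabla\eta$. The form $\eta$ is coclosed and its curl is $\pm2\eta$, so it is an eigenform of the Hodge Laplacian. By Bochner's formula $\nabla^*\nabla\eta$ is bounded. Interior elliptic estimates now bound $\eta$ in $W^{2,6}\subset C^{1,1/2}$. The other assertions follow.
\end{proof}

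Finally we recall two results on surfaces. The first gives the existence of weighted soap bubbles and their variation formulas.

\begin{theorem}[{\cite[Section 3]{CL}, see also \cite{Zh}}]\label{mu}
Let $N$ be a compact connected oriented Riemannian three-manifold with $\partial N=\partial_+N\sqcup\partial_-N$, both parts being nonempty unions of components. Let $w$ be smooth on $N$, and let $\beta$ be smooth on the interior, with $\beta\to\pm\infty$ at $\partial_\pm N$. Then there is a region $\Omega$, containing a collar of $\partial_+N$ and missing a collar of $\partial_-N$, whose boundary $\Sigma$ in the interior of $N$ is a smooth closed surface with the following properties. If $\nu$ is the outer normal, $II$ the second fundamental form and $H=\dv_\Sigma\nu$, then $H=\beta-\partial_\nu w$, and for all $f\in C^\infty(\Sigma)$
\[
\int_\Sigma e^w|\nabla f|^2\ge\int_\Sigma e^w\big(\Ric(\nu,\nu)+|II|^2-\Hess w(\nu,\nu)+\partial_\nu\beta\big)f^2 .
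\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.8]{MPR}}]\label{radius}
Let $\Sigma$ be a compact connected surface with nonempty boundary and Gauss curvature $K_\Sigma$. Suppose that $0<\gamma<4$, $c>0$ and
\[
\int_\Sigma\gamma|\nabla\zeta|^2+K_\Sigma\zeta^2\ge c\int_\Sigma\zeta^2
\]
for all $\zeta$ vanishing on $\partial\Sigma$. Then every point of $\Sigma$ is within distance $2\pi/\sqrt{(4-\gamma)c}$ of $\partial\Sigma$.
\end{theorem}

\section{A Hardy inequality for the tensor $h$}\label{hardy}

We write $\nabla^D$ for the component of the gradient in $D$.

\begin{proposition}\label{div}
There are smooth sections $Z,r$ of $D$ such that
\begin{gather}
Z=-\frac{\nabla^D\sigma+r}{2\lambda},\qquad |r|^2\le 2mk,\qquad |\xi\sigma|\le m,\label{Z}\\
\dv Z\ \ge\ k+\frac{m\sigma}{\lambda}+\frac{(\xi\sigma)^2}{2\lambda m}.\label{divZ}
\end{gather}
The last term is understood to be zero where $m=0$.
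\end{proposition}

\begin{proof}
Since $M$ is simply connected, there is a unit field $e_1$ with $Se_1=\lambda e_1$. Put $e_2=-\varphi e_1$, so that $Ae_1=\lambda e_1+e_2$ and $Ae_2=-e_1-\lambda e_2$. Define
\[
a_0=\langle\nabla_\xi e_1,e_2\rangle,\qquad a_i=\langle\nabla_{e_i}e_1,e_2\rangle\quad(i=1,2).
\]
Then
\begin{align*}
\nabla_{e_1}e_1&=a_1e_2-\lambda\xi,&\nabla_{e_1}e_2&=-a_1e_1-\xi,\\
\nabla_{e_2}e_1&=a_2e_2+\xi,&\nabla_{e_2}e_2&=-a_2e_1+\lambda\xi,
\end{align*}
and $[e_1,e_2]=-a_1e_1-a_2e_2-2\xi$. From the definition of curvature we obtain
\begin{align}
R(e_1,e_2)\xi&=(2\lambda a_1-e_2\lambda)\,e_1-(2\lambda a_2+e_1\lambda)\,e_2=:r_1e_1+r_2e_2,\label{codazzi}\\
K(D)&=-e_1a_2+e_2a_1-a_1^2-a_2^2+m-2a_0 .\label{gauss}
\end{align}
Set $Z=a_2e_1-a_1e_2$ and $r=r_2e_1+r_1e_2$. Equation \eqref{codazzi} is the first formula in \eqref{Z}. As $\dv e_1=a_2$ and $\dv e_2=-a_1$, equation \eqref{gauss} says that
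\begin{equation}\label{exact}
\dv Z=k+m-2a_0 .
\end{equation}

The eigenvalues of $\nabla_\xi S$ are $\pm\sqrt{(\xi\sigma)^2+4\lambda^2a_0^2}$. By \eqref{riccati} and $K\le0$,
\begin{equation}\label{a0}
(\xi\sigma)^2+4\lambda^2a_0^2\le m^2,\qquad -2m\le K(\xi,X)\le0\quad(X\in D).
\end{equation}
Hence $|\xi\sigma|\le m$ and $2\lambda|a_0|\le m-(\xi\sigma)^2/(2m)$. Together with \eqref{exact} this gives \eqref{divZ}.

Finally, let $X\in D$ be a unit vector. The form $W\mapsto\langle R(W,X)X,W\rangle$ is negative semidefinite. The Cauchy--Schwarz inequality for the vectors $\varphi X$ and $\xi$ gives
\[
\langle R(e_1,e_2)\xi,X\rangle^2\le K(D)\,K(\xi,X)\le 2mk .
\]
Therefore $|r|^2\le2mk$.
\end{proof}

The constant in the next inequality matters. The argument of Section~\ref{bubbles} needs it to be smaller than $3$.

\begin{proposition}\label{hardyprop}
There is an absolute constant $\eps_0\in(0,\frac1{2000})$ with the following property. If $0<\delta\le\eps_0$, $s=\sigma+\delta$, and $\chi$ is smooth with compact support in $\{\sigma<\eps_0\}$, then
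\begin{equation}\label{H}
\int_M\Big(k+\frac{k}{100\,s}+\frac{21}{10}\,\frac{m\sigma}{s}+\frac12|\nabla\log s|^2\Big)\chi^2\le\frac94\int_M|\nabla\chi|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $u=\nabla^D\sigma/s$ and $y=r/s$. Multiply \eqref{divZ} by $2\chi^2/s$ and integrate by parts. Since $\lambda\ge1$, we get
\begin{align*}
&\int\Big(\frac{2k}{s}+\frac{2m\sigma}{\lambda s}+\frac{(\xi\sigma)^2}{\lambda ms}+\frac{\langle u+y,u\rangle}{\lambda}\Big)\chi^2\\
&\qquad\le\int\frac{2\chi}{\lambda}\langle u+y,\nabla\chi\rangle
\le\frac{49}{100}\int|u+y|^2\chi^2+\frac{100}{49}\int|\nabla\chi|^2 .
\end{align*}
As $m\le(\lambda+1)s$, we have
\[
\frac{2k}{s}\ge\frac{k}{100\,s}+\frac{199}{200}\,\frac{|y|^2}{\lambda+1},\qquad
\frac{(\xi\sigma)^2}{\lambda ms}\ge\frac{(\xi\log s)^2}{\lambda(\lambda+1)} .
\]
Consider the quadratic form
\[
\frac{199}{200}\,\frac{|y|^2}{\lambda+1}+\frac{\langle u+y,u\rangle}{\lambda}-\frac{49}{100}\big(|u+y|^2+|u|^2\big).
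\]
For $\lambda=1$ it equals $\frac1{100}(|u+y|^2+|u|^2)-\frac1{400}|y|^2$, which is positive definite. It remains so for $\lambda$ near $1$. Thus, if $\eps_0$ is small enough,
\[
\int\Big(\frac{k}{100\,s}+\frac{2m\sigma}{\lambda s}+\frac{49}{100}|\nabla\log s|^2\Big)\chi^2\le\frac{100}{49}\int|\nabla\chi|^2 .
\]
Multiply by $\frac{11}{10}$ and use $s\le10^{-3}$ to obtain \eqref{H}.
\end{proof}

As a first application we show that smallness of $\sigma$ spreads.

\begin{proposition}\label{spread}
For all $R,\theta>0$ there is $\delta>0$ such that $\sigma(x)\le\delta$ implies $\sigma\le\theta$ on the ball $B_R(x)$.
\end{proposition}

\begin{proof}
By iteration, it suffices to prove this for one radius $R_1$ independent of $\theta$. In this proof $c$ and $C$ do not depend on $x,\theta,\delta$.

Let $\sigma(x)\le\delta\le\eps_0/2$. By Lemma~\ref{reg} there is a uniformly bi-Lipschitz flow box $\Delta\times[-c,c]$ for $\xi$, where $\Delta$ is a plane disc of fixed radius centred at $x$. It contains a ball $B_{R_1}(x)$ of fixed radius, and we may take it so small that $\sigma<\eps_0$ on a neighbourhood of it of fixed width. With $s=\sigma+\delta$, inequality \eqref{H} gives
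\begin{equation}\label{energy}
\int_{\Delta\times[-c,c]}|\nabla\log s|^2\le C .
\end{equation}

Suppose that $\sigma>\theta$ somewhere in the box. Since $|\xi\sigma|\le m\le3\sigma$, the function $\sigma$ changes by a bounded factor along each orbit segment in the box. Combining this with the H\"older estimate, we find on every slice $\Delta\times\{t\}$ that
\begin{itemize}
\item $s\le C\delta$ on the central disc of radius $\delta^2$;
\item $s\ge c\theta$ on some disc of radius $c\theta^2$.
\end{itemize}
The radii of $\Delta$ which meet the second disc have angular measure at least $c\theta^2$. For small $\delta$, the Cauchy--Schwarz inequality along each of them gives
\[
\int|\partial_\varrho\log s|^2\,\varrho\,d\varrho\ \ge\ \frac{\log^2\big(c\theta/(C\delta)\big)}{\log(C/\delta^{2})},
\]
where $\varrho$ is the polar radius. The right side tends to infinity as $\delta\to0$. This contradicts \eqref{energy} once $\delta$ is small in terms of $\theta$.
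\end{proof}

\begin{corollary}\label{flat}
If $\lambda=1$ at one point, then $M$ is isomorphic to the model \eqref{model}.
\end{corollary}

\begin{proof}
By Proposition~\ref{spread}, $\sigma\equiv0$. Then $Z=0$ by \eqref{Z}, so $a_1=a_2=0$, and $a_0=0$ by \eqref{a0}. The orthonormal frame $(\xi,e_1,e_2)$ therefore has constant, universally determined brackets. The same applies to the model \eqref{model}. Both manifolds are complete and simply connected, so there is a diffeomorphism matching the two frames.
\end{proof}

\section{The base space of the canonical fibration}\label{base}

The aim of this section is to prove the following.

\begin{theorem}\label{hyp}
We have $\inf\lambda=1$.
\end{theorem}

Throughout the section we suppose instead that $\sigma\ge c>0$. Fix $o\in M$ and put $\rho=d(o,\cdot)$.

\begin{lemma}\label{split}
There is a continuous flow-invariant splitting $D=E^s\oplus E^u$ into lines which make an angle bounded away from zero. With $c'=c/\sqrt2$ and $t\ge0$,
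\[
|d\Phi_tv|\le e^{-c't}|v|\quad(v\in E^s),\qquad |d\Phi_{-t}v|\le e^{-c't}|v|\quad(v\in E^u).
\]
\end{lemma}

\begin{proof}
For $v\in D$, the field $Y(t)=d\Phi_tv$ is a Jacobi field with $Y'=AY$. Since $|AY|\ge c|Y|$ and $K\le0$, the function $f=|Y|^2$ satisfies
\[
f'=2\langle SY,Y\rangle,\qquad f''\ge2c^2f .
\]
Let $E^s$ be the subspace of those $v$ for which $f$ is bounded on $[0,\infty)$. Equivalently, $f$ is nonincreasing on $\R$, which is a closed condition on $v$.

Choose a unit vector $v_T$ such that $d\Phi_Tv_T$ lies in the negative eigenline of $S$. The corresponding $f$ is nonincreasing on $(-\infty,T]$. A limit of the $v_T$ as $T\to\infty$ is a nonzero element of $E^s$.

For $v\in E^s$, the function $(f')^2-2c^2f^2$ is nonincreasing and tends to zero at $+\infty$. Hence $f'\le-2c'f$. This gives the contraction, and also $\langle Sv,v\rangle\le-c'|v|^2$. So $E^s$ is a line, and it is continuous because it is closed. Reversing time gives $E^u$, on which $\langle Sv,v\rangle\ge c'|v|^2$. As $S$ is bounded, the angle between the two lines is bounded below.
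\end{proof}

For a Reeb orbit $\gamma$ let $e_-(\gamma),e_+(\gamma)\in\partial M$ be its backward and forward endpoints.

\begin{lemma}\label{vis}
{\rm(a)} Distinct orbits have distinct unordered pairs of endpoints.

{\rm(b)} The angle at $o$ between $e_-(\gamma)$ and $e_+(\gamma)$ tends to zero as $d(o,\gamma)\to\infty$.
\end{lemma}

\begin{proof}
If $f$ is a convex $1$-Lipschitz function, then
\[
F_t=f-2f\circ\Phi_t+f\circ\Phi_{2t}\ge0 .
\]
By Lemma~\ref{split}, wherever the differentials exist,
\begin{equation}\label{second}
|df(v)|\le|dF_t|+3e^{-c'|t|}
\end{equation}
for unit vectors $v\in E^s$ if $t>0$, and for unit vectors $v\in E^u$ if $t<0$.

(a) Suppose that $\gamma\ne\gamma'$ have the same unordered endpoints, and take $f=d(\cdot,\gamma')$. This function is bounded and convex along $\gamma$, hence equal to a positive constant there, and it is smooth near $\gamma$. Thus $F_t$ attains its minimum $0$ on $\gamma$, and $dF_t=0$ there. By \eqref{second}, $df$ vanishes on $D$ along $\gamma$. It also vanishes on $\xi$, contradicting $|df|=1$.

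(b) The function $\xi\rho$ is nondecreasing along orbits. We claim that for each $\delta>0$ there is $T$ such that, on orbits far enough from $o$, the inequality $|\xi\rho|\le1-\delta$ cannot hold on an interval of length $T$.

Otherwise, by subdividing longer and longer intervals, we find points $x_j$ with $\rho(x_j)\to\infty$ and $|\xi\rho|(x_j)\le1-\delta$, such that
\[
(\xi\rho)(\Phi_tx_j)-(\xi\rho)(x_j)\to0
\]
locally uniformly in $t$. Take $f=\rho$ and fix $t$. Then $F_t(x_j)\to0$. By Lemma~\ref{reg} and the bound on $\Hess\rho$, the differential $dF_t$ is uniformly H\"older on balls of fixed size about the $x_j$. Since $F_t\ge0$, it follows that $|dF_t|(x_j)\to0$. Now \eqref{second}, with $|t|$ arbitrarily large, and the bound on the angle between $E^s$ and $E^u$ give $|\nabla^D\rho|(x_j)\to0$. So $|\xi\rho|(x_j)\to1$, a contradiction.

Parametrize a distant orbit $\gamma$ from its point nearest to $o$. By the claim, $\pm\xi\rho>1-\delta$ at $\gamma(\pm T)$. The segment $\gamma([-T,T])$ subtends an angle at most $2T/d(o,\gamma)$ at $o$. Each of the two remaining rays subtends at most $\arccos(1-\delta)$, because the angle sum of a triangle is at most $\pi$. This proves (b).
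\end{proof}

Since $\xi\xi(\rho^2)\ge2$, the set $\cB=\{\xi(\rho^2)=0\}$ is a closed smooth surface in $M$ meeting every orbit once and transversally. We identify it with the base $M/\xi$. As $M\cong\cB\times\R$, the base is a plane, and $d\eta$ is an area form on it. By Lemma~\ref{vis}, the map
\[
e=(e_-,e_+):\cB\longrightarrow(\partial M\times\partial M)\smallsetminus\mathrm{diagonal}
\]
is injective and proper. It is therefore a homeomorphism onto a closed subset $\cO$.

\begin{lemma}\label{product}
Every point of $\cO$ has a neighbourhood $U\times U'$ such that $\cO\cap(U\times U')$ is a product of two open arcs. The fibres of $e_\pm$ are properly embedded $C^1$ curves in $\cB$ without compact components.
\end{lemma}

\begin{proof}
Projecting along $\xi$ turns $E^s$ and $E^u$ into transverse continuous line fields on $\cB$. By Peano's theorem they have $C^1$ integral arcs through every point; we call these stable and unstable arcs. The length of a stable arc does not increase under the forward flow, so $e_+$ is constant on it. Likewise $e_-$ is constant on unstable arcs.

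Near a given $\gamma\in\cB$, choose coordinates in which the two fields are almost horizontal and almost vertical. A stable and an unstable arc through points close to $\gamma$, when prolonged, meet at a point close to $\gamma$. Let $I$ and $J$ be short stable and unstable arcs through $\gamma$. Since $e$ is injective, $e_-(I)$ and $e_+(J)$ are arcs.

Every orbit near $\gamma$ is joined to $I$ by an unstable arc and to $J$ by a stable arc. So its endpoints lie in $e_-(I)\times e_+(J)$. Conversely, let $\gamma_1\in I$ and $\gamma_2\in J$ be near $\gamma$. An unstable arc through $\gamma_1$ meets a stable arc through $\gamma_2$, at an orbit with endpoints $(e_-(\gamma_1),e_+(\gamma_2))$. This proves the first assertion.

It also shows that the fibres of $e_+$ and $e_-$ coincide locally with stable and unstable arcs. They are closed subsets of $\cB$. None contains a circle, since a continuous line field on the plane has no closed integral curve.
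\end{proof}

Fix $(q_0,p_0)\in\cO$. Let $\ell$ be the component of $q_0$ in $\{q:(q,p_0)\in\cO\}$, and let $\ell'$ be the component of $p_0$ in $\{p:(q_0,p)\in\cO\}$. Both are homeomorphic to $\R$, and we use interval notation in them. Since $\ell$ is closed in $\partial M\smallsetminus\{p_0\}$, both of its ends converge to $p_0$. Similarly, both ends of $\ell'$ converge to $q_0$.

\begin{lemma}\label{rect}
If the arcs $[q_0,q]\subset\ell$ and $[p_0,p]\subset\ell'$ are disjoint in $\partial M$, then $[q_0,q]\times[p_0,p]\subset\cO$.
\end{lemma}

\begin{proof}
Consider the set of $q'\in[q_0,q]$ with $\{q'\}\times[p_0,p]\subset\cO$. It contains $q_0$. It is closed, because the arcs are disjoint and $\cO$ is closed off the diagonal.

Let $q'$ belong to it, and cover $\{q'\}\times[p_0,p]$ by finitely many of the neighbourhoods of Lemma~\ref{product}. For $q''$ close to $q'$, the truth of the statement $(q'',p')\in\cO$ is then locally constant in $p'\in[p_0,p]$. If $q''\in\ell$, it is true for $p'=p_0$, hence for all $p'$. So the set is also open.
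\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
For $p\in\partial M$ let $b_p$ be the Busemann function with $b_p(o)=0$. Along the orbit with endpoints $(q,p)\in\cO$ we have $\nabla b_q=\xi=-\nabla b_p$. So the convex function $b_q+b_p$ takes its minimum on this orbit; call the minimum $G(q,p)$. The function $G$ is continuous on $\cO$, and
\begin{equation}\label{diag}
G(q,p)\to-\infty\qquad\text{as }(q,p)\to(z,z),\quad z\in\partial M .
\end{equation}
To see \eqref{diag}, evaluate $b_q+b_p$ at a distant point of the ray from $o$ to $z$.

Let $[q_1,q_2]\times[p_1,p_2]\subset\cO$ be a product of nondegenerate arcs. It is a disc in $\cB$ with four $C^1$ sides. We have $\eta=-db_p$ on a side where $p$ is constant, and $\eta=db_q$ on a side where $q$ is constant. Up to sign, the integral of $\eta$ around the boundary is therefore
\begin{equation}\label{cross}
G(q_1,p_1)+G(q_2,p_2)-G(q_1,p_2)-G(q_2,p_1).
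\end{equation}
By Stokes' theorem this number is not zero, because $d\eta$ is an area form.

Whenever $[q_0,q]\times[p_0,p]\subset\cO$, put
\[
\Theta(q,p)=G(q_0,p_0)+G(q,p)-G(q_0,p)-G(q,p_0).
\]
Fix $p\in\ell'$ close to $p_0$ and different from it. By \eqref{cross}, $\Theta(\cdot,p)$ is injective near $q_0$ in $\ell$, and it vanishes at $q_0$. So it is positive on one side of $q_0$. Thus we can choose components $\ell_+$ of $\ell\smallsetminus\{q_0\}$ and $\ell'_+$ of $\ell'\smallsetminus\{p_0\}$ such that $\Theta>0$ at some point of $\ell_+\times\ell'_+$. By continuity and the nonvanishing of \eqref{cross}, $\Theta>0$ at every point of $\ell_+\times\ell'_+$ where it is defined.

We claim that $\ell_+\cap\ell'_+=\emptyset$. Otherwise $\ell_+$ meets some arc $[p_0,p]$ with $p\in\ell'_+$. Let $z$ be the first point of $\ell_+$ on this arc; note that $q_0\notin\ell'$ and $p_0\notin\ell$. By Lemma~\ref{rect}, $\Theta(q,z)$ is defined, hence positive, for all $q\in(q_0,z)$. As $q\to z$, the term $G(q,z)$ tends to $-\infty$ by \eqref{diag}. The other three terms stay bounded, since $(z,p_0)\in\cO$. This contradiction proves the claim.

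Lemma~\ref{rect} now gives $\ell_+\times\ell'_+\subset\cO$. Passing to the ends of these two half-lines, we obtain $(p_0,q_0)\in\cO$. This contradicts Lemma~\ref{vis}(a).
\end{proof}

\begin{remark}\em
A condition on the planes containing $\xi$ alone would not suffice here. The three-dimensional $(\kappa,\mu)$-spaces with $\mu=2$ and $\lambda>1+\sqrt2$ are complete and homogeneous, and $K(\xi,X)\le\kappa+2\lambda<0$. They have Boeckx invariant $0$. The corresponding base $SO(2,1)/SO(1,1)$ in \cite{LL} is, up to coverings, the space of pairs of distinct points of a circle. It has the symmetry $(q,p)\mapsto(p,q)$ that the proof above produces.
\end{remark}

\section{Soap bubbles and the proof of the main theorem}\label{bubbles}

It remains to exclude metrics which are flat only in the limit.

\begin{theorem}\label{asym}
If $\lambda>1$ everywhere, then $\inf\lambda>1$.
\end{theorem}

\begin{proof}
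Suppose that $\sigma>0$ and $\inf\sigma=0$. Fix $o\in M$, a number $\eps\in(0,\eps_0)$, and a closed ball $B_*$ about $o$ on which $\sigma>\eps$. Write $v=|\nabla\log\sigma|$. Letting $\delta\to0$ in \eqref{H} and using $m\ge2\sigma$, we obtain
\begin{equation}\label{H2}
\int_M\Big(-\frac12\Scal+V\Big)\chi^2\le\frac94\int_M|\nabla\chi|^2,
\qquad V=\frac{k}{100\,\sigma}+\frac\sigma5+\frac{v^2}{2},
\end{equation}
for all $\chi$ with compact support in $\{\sigma<\eps_0\}$. Let $\tau>0$ be a small parameter. The constants $C,C_1$ below do not depend on $\tau$.

\medskip
\emph{Step 1: the prescribed mean curvature.} For $t>0$ put
\[
b(t)=\tfrac1{10}\,\tau^{-1/2}\,t^{3/4}-\tau ,
\]
so that $tb'=\frac34(b+\tau)$. We have
\begin{equation}\label{b}
\begin{aligned}
(tb')^2&\le0.72\,b^2&&\text{if }b\ge8\tau\text{ or }b\le-\tau/2,\\
(tb')^2&\le0.18\,t&&\text{if }b\le8\tau .
\end{aligned}
\end{equation}
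For the second line write $t=\tau^2x$. The inequality then says $\sqrt x\le32$, while the hypothesis says $x^{3/4}\le90$. Note also that $b\le-0.9\,\tau$ when $t\le\tau^2$.

Put $L=100/\tau$. By Proposition~\ref{spread} there is a point $z$ with $\sigma\le\tau^2<\eps/4$ on $B_{12L}(z)$. Choose $R$ so that $B_R(o)$ contains $B_{12L}(z)$ and the $(L+1)$-neighbourhood of the segment from $z$ to $o$. Let $\tilde\sigma$ be the sum of $\sigma$ and a smooth nonnegative function which vanishes on $B_R(o)$, equals $\eps$ outside $B_{R+1}(o)$, and has gradient at most $1$. This modification only serves to make the problem compact.

By Lemma~\ref{reg}, the distance between $\{\tilde\sigma\le\eps/4\}$ and $\{\tilde\sigma\ge\eps/2\}$ is bounded below independently of $\tau$. So there are smooth functions $\vartheta_\pm:M\to[0,2]$ with the following properties:
\begin{itemize}
\item $\vartheta_+=0$ on $\{\tilde\sigma\le\eps/4\}$, $\vartheta_+=2$ on $\{\tilde\sigma\ge\eps/2\}$, and $|\nabla\vartheta_+|\le C_1$;
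\item $\vartheta_-$ is a nonincreasing function of $d(z,\cdot)$, equal to $2$ on $B_{2L}(z)$ and supported in $B_{12L}(z)$, with $|\nabla\vartheta_-|\le\tau/400$.
\end{itemize}
Let $\vartheta=\vartheta_++\vartheta_-$, and let $c_1\in(1,2)$ be a regular value of $\vartheta$. Let $N$ be the component of $\{\vartheta\le c_1\}$ containing the sphere $\partial_-N=\{\vartheta_-=c_1\}$, and let $\partial_+N$ be the rest of its boundary. Then $N$ is compact, lies in $\{\sigma<\eps_0\}$, and is disjoint from $B_*$ and $B_{2L}(z)$. On its interior define
\[
\beta=\frac{b(\tilde\sigma)}{1-\vartheta/c_1}.
\]

For small $\tau$ we have $b(\tilde\sigma)\ge\max(8\tau,100\,C_1)$ on the support of $\vartheta_+$. On the support of $\vartheta_-$ we have $b(\tilde\sigma)\le-\tau/2$. Hence $\beta\to\pm\infty$ at $\partial_\pm N$. On $N\cap B_R(o)$,
\[
|\nabla\beta|\le\frac{\sigma b'(\sigma)}{1-\vartheta/c_1}\,v+\frac{\beta^2}{100}
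\le0.45\,v^2+0.41\,\beta^2+\frac{\sigma}{10}.
\]
Here we used \eqref{b} and the inequality $xv\le0.45\,v^2+x^2/1.8$; where $\vartheta\neq0$ the first line of \eqref{b} applies. It follows that on $N\cap B_R(o)$
\begin{equation}\label{Q}
Q:=V+\frac37\beta^2-|\nabla\beta|\ \ge\ \frac1{100}\Big(\frac k\sigma+\sigma+v^2+\beta^2\Big)\ \ge\ \frac{\tau^2}{200}.
\end{equation}
The last inequality holds because either $\sigma\ge\tau^2$ or $|\beta|\ge0.9\,\tau$.

\medskip
\emph{Step 2: the stability inequality.} Take a smooth connected relatively compact domain in $\{\sigma<\eps_0\}$ containing $N$. Let $f_0>0$ be the first Dirichlet eigenfunction of $-\frac94\Delta+\frac12\Scal-V$ on it. By \eqref{H2} the eigenvalue is nonnegative. So $w=\frac94\log f_0$ satisfies
\begin{equation}\label{w}
\tfrac12\Scal-\Delta w\ge V+\tfrac49|\nabla w|^2\qquad\text{on }N .
\end{equation}
Let $\Omega$ and $\Sigma$ be given by Theorem~\ref{mu}, and put $p=\partial_\nu w$, so that $H=\beta-p$. The Gauss equation and the decomposition of the Laplacian give
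\begin{gather*}
\Ric(\nu,\nu)+|II|^2\ge\tfrac12\Scal-K_\Sigma+\tfrac34H^2,\\
\Hess w(\nu,\nu)=\Delta w-\Delta_\Sigma w-Hp .
\end{gather*}
Insert $f=e^{-w/2}\zeta$ in the stability inequality, use \eqref{w}, and integrate the term $\zeta^2\Delta_\Sigma w$ by parts. The result is
\begin{multline*}
\int_\Sigma|\nabla\zeta|^2+\zeta\langle\nabla\zeta,\nabla^\Sigma w\rangle-\tfrac7{36}\zeta^2|\nabla^\Sigma w|^2+K_\Sigma\zeta^2\\
\ge\int_\Sigma\Big(V+\tfrac49p^2+Hp+\tfrac34H^2-|\nabla\beta|\Big)\zeta^2 .
\end{multline*}
The first three terms on the left add up to at most $\frac{16}7|\nabla\zeta|^2$. On the right,
\[
\tfrac49p^2+Hp+\tfrac34H^2=\tfrac7{36}p^2-\tfrac12\beta p+\tfrac34\beta^2\ge\tfrac37\beta^2 .
\]
Therefore
\begin{equation}\label{stab}
\int_\Sigma\tfrac{16}{7}|\nabla\zeta|^2+K_\Sigma\zeta^2\ge\int_\Sigma Q\,\zeta^2\qquad\text{for all }\zeta\in C^\infty(\Sigma).
\end{equation}

\medskip
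\emph{Step 3: a component enclosing $B_*$.} Add to $\Omega$ all the points outside $N$, except those of the ball bounded by $\partial_-N$. The resulting set has boundary $\Sigma$, contains $o$, and does not contain $z$. Perturb the segment from $z$ to $o$ slightly to make it transverse to $\Sigma$. It then meets some component $\Sigma_0$ of $\Sigma$ an odd number of times. Let $x$ be one of these intersection points.

We claim that every point of $\Sigma_0$ is within intrinsic distance $L$ of $x$. Otherwise there is a compact connected smooth domain in $\Sigma_0$, with nonempty boundary, lying between the intrinsic balls of radii $L-1$ and $L$ about $x$. It is contained in $B_R(o)$. By \eqref{Q}, \eqref{stab} and Theorem~\ref{radius}, the distance from $x$ to its boundary is at most $68/\tau<L-1$. This is a contradiction.

Thus $\Sigma_0\subset B_R(o)$, and $\Sigma_0$ bounds a compact region $\Omega_0\subset\overline{B_L(x)}$. Exactly one of $z$ and $o$ lies in $\Omega_0$. The balls $B_{2L}(z)$ and $B_*$ are disjoint from $\Sigma_0$, and the first is too large to lie in $\Omega_0$. Hence $B_*\subset\Omega_0$.

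\medskip
\emph{Step 4: the flux.} In \eqref{stab} let $\zeta$ be $1$ on $\Sigma_0$ and $0$ on the other components. By the Gauss--Bonnet theorem and \eqref{Q},
\begin{equation}\label{GB}
\int_{\Sigma_0}\Big(\frac k\sigma+\sigma+v^2+\beta^2\Big)\le400\pi .
\end{equation}
Where $b(\sigma)\ge\tau$ we have $\beta\ge\frac1{20}\tau^{-1/2}\sigma^{3/4}$, so $\sigma^2\le\sigma^{3/2}\le400\,\tau\beta^2$. Elsewhere $\sigma\le55\,\tau^2$, so $\sigma^2\le55\,\tau^2\sigma$. Thus \eqref{GB} gives
\[
\int_{\Sigma_0}\sigma^2\le C\tau .
\]
By \eqref{Z}, $|Z|\le C\sigma\big(v+\sqrt{k/\sigma}\big)$ on $\Sigma_0$. From \eqref{divZ}, the divergence theorem, the Cauchy--Schwarz inequality and \eqref{GB} we conclude that
\[
0<\int_{B_*}\frac{m\sigma}{\lambda}\le\int_{\Omega_0}\dv Z\le\int_{\Sigma_0}|Z|\le C\sqrt\tau .
\]
The first integral does not depend on $\tau$. Letting $\tau\to0$ gives a contradiction.
\end{proof}

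\begin{proof}[Proof of Theorem~\ref{main}]
Pass to the universal cover. By Theorem~\ref{hyp}, $\inf\lambda=1$. By Theorem~\ref{asym}, this infimum is attained. Corollary~\ref{flat} now identifies the universal cover with the flat model \eqref{model}.
\end{proof}

\begin{remark}\em
In nonpositive curvature, a lower bound on the sectional curvature is equivalent to one on the scalar curvature. So a complete three-dimensional counterexample to Blair's conjecture, if there is one, must have scalar curvature unbounded below.
\end{remark}

\end{document}
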